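\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oc}{\mathcal O}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\eps}{\epsilon}
\newcommand{\vb}{\,|\,}

\begin{document}

\title[Bethe Ansatz for $p$-Curvature: a Short Proof]
{A Short Proof of the Bethe Ansatz for\\ $p$-Curvature of the Rational qKZ Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tarasov and Varchenko showed that certain finite hypergeometric sums are
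eigenvectors of the $p$-curvature operators of the rational qKZ connection.
Their proof quotes the integral representation of that connection. We prove
the theorem directly from the definitions. We express the weight function and
all scalar transition functions through one function of two variables. A shift
of a block of variables then becomes a cyclic rotation of blocks. The only
property of the $R$-matrix that relates it to the weight function is checked by
comparing two linear polynomials at two points.
\end{abstract}

\maketitle

{\small\noindent
{\it Key words\/}: qKZ connection, $p$-curvature, Bethe ansatz, weight function

\noindent
{\it 2020 Mathematics Subject Classification\/}: 81R50, 33C70, 39A14\par}

\setcounter{tocdepth}{1}
{\small\tableofcontents\par}

\section{Introduction}

Let $\K$ be a field of characteristic $p>0$ and $a\in\K^\times$. The rational
qKZ connection with step $a$ consists of operators $K_1(x),\dots,K_n(x)$ on the
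degree-$r$ part $V$ of a tensor product of $n$ Verma modules over $\gl_2$. The
operator $K_m(x)$ carries the fiber over $x$ to the fiber over $x+a\eps_m$,
where $\eps_1,\dots,\eps_n$ is the standard basis of $\Z^n$. After $p$ such
steps one is back at $x$. The resulting operator
\begin{equation}\label{pcurv}
\tilde K_m(x)=K_m(x+(p-1)a\eps_m)\cdots K_m(x+a\eps_m)\,K_m(x)
\end{equation}
is called the $p$-curvature in the $m$-th direction.

Tarasov and Varchenko \cite{TV} found a Bethe ansatz for these operators. It
involves auxiliary variables $s=(s_1,\dots,s_r)$, a $V$-valued weight function
$W(s,x)$, and a connection of rank one $(\Phi_l,\Psi_m)$ with $p$-curvature
$(\tilde\Phi_l,\tilde\Psi_m)$. Suppose that a regular point $(s^0,x^0)$ solves
the equations $\tilde\Phi_1=\dots=\tilde\Phi_r=1$. Their main result
\cite[Theorem 6.2, Corollary 6.3]{TV} says that a weighted sum of $W$ over the
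$p^r$ shifts of $s^0$ is a flat section, that $\tilde K_m$ multiplies this
section by $\tilde\Psi_m(s^0,x^0)$, and that for $\ka=1$ its values are singular
vectors. Here $\ka$ is the twist parameter of the connection.

The proof in \cite{TV} sets up discrete integrals and a Stokes theorem for them.
The facts specific to qKZ are quoted from earlier papers, as
\cite[Theorems 4.1, 4.2]{TV}. They assert that two expressions built from $W$
are sums of discrete differentials of some rational functions $G_{l,m}$ and
$H_l$, and they control the denominators of these functions so that one can
reduce modulo $p$.

Our aim is a short proof of the whole statement, including the quoted part; see
Theorem \ref{main} and Corollary \ref{maincor}. We treat the variables $s_l$ and
$x_m$ alike. Each term of $W$ is a bracket $[D_1\vb\cdots\vb D_n]$ attached to
a division of all $r+n$ variables into blocks. The transport of the rank-one
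connection along all variables of the first block moves that block to the end.
This one formula (Lemma \ref{rot}) gives the flatness of the rank-one
connection, the cyclic symmetry of the sum, and the discrete differentials
needed for singular vectors. Two neighboring blocks are exchanged by the
$R$-matrix, which we check by linear interpolation.

The proof uses no Yangian, no Yang--Baxter equation and no functions
$G_{l,m}$, and it is carried out over $\K$ itself. It allows $p=2$, and its
regularity assumption involves only $K_m,\Phi_l,\Psi_m$.

\subsection{Motivating Example}

Let $n=2$ and $r=1$. Then $V$ has a basis $y_1,y_2$, and
$K_1=\operatorname{diag}(\ka,1)\,R$, where $R$ is the $R$-matrix. We have
\[
W=(s-x_2)\,y_1+(s-x_1+\La_1)\,y_2,\qquad
RW=(s-x_2+\La_2)\,y_1+(s-x_1)\,y_2 .
\]
Let $\tau_z$ be the shift $z\mapsto z+a$. The rank-one connection gives
commuting operators
\[
T_s=\ka\,\frac{(s-x_1+\La_1)(s-x_2+\La_2)}{(s-x_1+a)(s-x_2+a)}\,\tau_s,\qquad
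T_{x_1}=\frac{s-x_1}{s-x_1+\La_1-a}\,\tau_{x_1}.
\]
They take the coordinates of $W$ to those of $K_1W$:
\[
T_sT_{x_1}(s-x_2)=\ka\,(s-x_2+\La_2),\qquad T_{x_1}(s-x_1+\La_1)=s-x_1 .
\]
The Bethe ansatz equation reads $T_s^p=1$. Where it holds, the operator
$N=1+T_s+\dots+T_s^{p-1}$ absorbs the extra factor $T_s$ in the first identity.
So $J=NW$ satisfies $T_{x_1}J=K_1J$. Repeating this $p$ times gives
$\tilde\Psi_1J=\tilde K_1J$.

\subsection{Earlier work}

The theorem is due to Tarasov and Varchenko \cite{TV}, and its version at roots
of unity is in \cite{TV3}. For eigenvalues of $p$-curvature see also
\cite{EV,KS}. Section \ref{sec av} is the discrete Stokes argument of
\cite{TV,TV3} written in terms of operators.

Deducing the qKZ equations from an exchange relation and a cyclic relation is a
classical plan. It goes back to form factors \cite{S} and to the hypergeometric
solutions in \cite{M,R,V,TV1,TV2}. In \cite{TV1} the exchange relation comes from
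the Yangian. The closest short arguments that we know concern two-dimensional
representations: see \cite[Appendix C]{NPT}, which also uses twisted shifts, and
\cite{MV}, which works modulo an integer.

Sums over blocks of products of a two-point function are shuffle products in the
sense of \cite{FO}. Lemma \ref{two} is the two-site case of the known expansion
of Bethe vectors. We prove it by the interpolation method of Izergin and
Korepin; see \cite{KBI}, and \cite[Section 7.3]{BW} for a related use. Lemma
\ref{elem} is a form of the identity showing that Bethe vectors are singular
\cite{FT}. Thus the identities for $W$ are known. What we contribute is their
derivation from the bracket in all $r+n$ variables, and the resulting direct
proof. No result of the papers just cited is used below.

\medskip
The plan is the following.
\begin{itemize}
\item {\bf Sections \ref{sec av} and \ref{sec qkz}} describe averaging over a
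finite orbit and recall the definitions.
\item {\bf Sections \ref{sec id} and \ref{sec eig}} prove three identities for
the weight function and deduce the theorem.
\end{itemize}
The existence of the $R$-matrix is presupposed in the statement of the theorem.
Appendix \ref{app} shows that it, too, follows from Lemma \ref{two}.

\section{Averaging over an orbit}\label{sec av}

\subsection{Discrete flat connection of rank one}

Consider the sets of variables $S=\{s_1,\dots,s_r\}$ and
$Z=S\cup\{x_1,\dots,x_n\}$. For $z\in Z$, let $\tau_z$ be the operator that
replaces $z$ by $z+a$ in a function. Fix a point $(s^0,x^0)\in\K^r\times\K^n$
and let $\Oc=(s^0,x^0)+a\Z^{r+n}$ be its orbit. Functions on $\Oc$ are the same
as $p$-periodic functions on $\Z^{r+n}$.

Functions $\Phi_l,\Psi_m:\Oc\to\K^\times$ form a {\it flat connection of rank
one} if the operators
\begin{equation}\label{T}
T_{s_l}=\Phi_l\,\tau_{s_l},\quad l=1,\dots,r,\qquad
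T_{x_m}=\Psi_m\,\tau_{x_m},\quad m=1,\dots,n,
\end{equation}
commute. Since $\tau_z^p=1$, the powers $T_{s_l}^p$ and $T_{x_m}^p$ are the
operators of multiplication by
\begin{equation}\label{tilde}
\tilde\Phi_l=\prod_{i=0}^{p-1}\tau_{s_l}^i(\Phi_l),\qquad
\tilde\Psi_m=\prod_{i=0}^{p-1}\tau_{x_m}^i(\Psi_m).
\end{equation}
These functions commute with every $T_z$, so they are constant on $\Oc$.

\subsection{Discrete integral}

Assume that $\tilde\Phi_1=\dots=\tilde\Phi_r=1$, and put
\[
N=\prod_{l=1}^r\bigl(1+T_{s_l}+\dots+T_{s_l}^{p-1}\bigr).
\]
The operator $N$ commutes with each $T_{x_m}$ and with every operator-valued
function of $x$ alone. Since $T_{s_l}^p=1$, we have
\begin{equation}\label{NT}
N\,T_{s_l}=N,\qquad l=1,\dots,r.
\end{equation}
For a function $W$ on $\Oc$ with values in a vector space $V$, define
\begin{equation}\label{I}
I(k)=\bigl(T_{x_1}^{k_1}\cdots T_{x_n}^{k_n}NW\bigr)(s^0,x^0),\qquad k\in\Z^n.
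\end{equation}
Expanding $N$ writes $I(k)$ as the sum of the vectors $W(s^0+aj,x^0+ak)$,
$j\in\{0,\dots,p-1\}^r$, each multiplied by the product of the transition
functions along a lattice path from $(0,0)$ to $(j,k)$. This is the discrete
integral of \cite[Section 3.3]{TV}.

\begin{lem}\label{av}
Let $K_1,\dots,K_n$ be $\operatorname{End}(V)$-valued functions of $x$ such that
\begin{equation}\label{goal}
N\,T_{x_m}W=K_m\,NW,\qquad m=1,\dots,n.
\end{equation}
Then for all $k\in\Z^n$ and $m=1,\dots,n$,
\begin{equation}\label{concl}
I(k+\eps_m)=K_m(x^0+ak)\,I(k),\qquad
\tilde K_m(x^0+ak)\,I(k)=\tilde\Psi_m(s^0,x^0)\,I(k).
\end{equation}
\end{lem}

\begin{proof}
Apply $T_{x_1}^{k_1}\cdots T_{x_n}^{k_n}$ to \eqref{goal} and evaluate at
$(s^0,x^0)$. This gives the first equality. Using it $p$ times, we get
$\tilde K_m(x^0+ak)I(k)=I(k+p\eps_m)$. The second equality follows, because
$T_{x_m}^p$ is the constant $\tilde\Psi_m$.
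\end{proof}

\begin{rem}
An integral representation in the sense of \cite{TV} is a family of identities
$T_{x_m}W-K_mW=\sum_l(T_{s_l}-1)g_{l,m}$. By \eqref{NT} it implies \eqref{goal}.
Hence Lemma \ref{av} includes the general statements
\cite[Theorems 3.3, 3.4]{TV}.
\end{rem}

\section{Discrete qKZ connection}\label{sec qkz}

This section contains the definitions of \cite[Sections 4, 5]{TV}. Fix
$a,\ka\in\K^\times$ and $\La_1,\dots,\La_n\in\K$.

\subsection{Verma modules and the $R$-matrix}

We identify the tensor product of the Verma modules over $\gl_2$ of highest
weights $[\La_i,0]$ with $\K[y_1,\dots,y_n]$ by sending
$f^{r_1}v_{\La_1}\otimes\dots\otimes f^{r_n}v_{\La_n}$ to
$y_1^{r_1}\cdots y_n^{r_n}$. Put $\theta_i=y_i\,\partial/\partial y_i$. On the
$i$-th factor the generators act by
\[
f=y_i,\qquad h_1=\La_i-\theta_i,\qquad h_2=\theta_i,\qquad
e\,y_i^q=q(\La_i-q+1)\,y_i^{q-1}.
\]
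Let $V$ be the space of homogeneous polynomials of degree $r$. A vector is
{\it singular} if it is killed by $e$, which acts as the sum over the factors.

The $R$-matrix $R=R^{(i,j)}(u)$ is an invertible, degree-preserving operator,
rational in $u$, acting on the factors $i$ and $j$. It is defined by $R\,1=1$
and the operator identities
\begin{equation}\label{R}
\begin{aligned}
R\,(y_i+y_j)&=(y_i+y_j)\,R,\\
R\,\bigl(\theta_jy_i+(\La_i-\theta_i-u)y_j\bigr)
&=\bigl((\La_j-\theta_j)y_i+(\theta_i-u)y_j\bigr)\,R.
\end{aligned}
\end{equation}
We write $R_{ij}=R^{(i,j)}(x_i-x_j)$.

\subsection{The qKZ operators}

For $m=1,\dots,n$, consider the following operators on $V$:
\begin{gather}
R_m^-(x)=R_{m,m-1}\cdots R_{m,1},\qquad
R_m^+(x)=R_{m,n}\cdots R_{m,m+1},\notag\\
K_m(x)=R_m^-(x+a\eps_m)\,\ka^{\theta_m}\,R_m^+(x).\label{K}
\end{gather}
Here $\ka^{\theta_m}$ multiplies $y_1^{r_1}\cdots y_n^{r_n}$ by $\ka^{r_m}$.

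\subsection{Scalar functions and the weight function}

Put
\begin{equation}\label{Phi}
\begin{aligned}
\Phi_l&=\ka\prod_{i=1}^n\frac{s_l-x_i+\La_i}{s_l-x_i+a}\,
\prod_{j\ne l}\frac{(s_l-s_j+a)(s_l-s_j-1)}{(s_l-s_j)(s_l-s_j+1+a)},\\
\Psi_m&=\prod_{j=1}^r\frac{s_j-x_m}{s_j-x_m+\La_m-a}.
\end{aligned}
\end{equation}
The weight function $W(s,x)$ takes values in $V$. Its coefficient at
$y_1^{r_1}\cdots y_n^{r_n}$ is
\begin{equation}\label{Wsym}
\frac1{r_1!\cdots r_n!}\operatorname{Sym}_{s}\Biggl(\,
\prod_{j=1}^r\Bigl(\prod_{i<c_j}(s_j-x_i+\La_i)\prod_{i>c_j}(s_j-x_i)\Bigr)
\prod_{j<l}\frac{s_j-s_l+1}{s_j-s_l}\Biggr).
\end{equation}
Here $c_1\le\dots\le c_r$ is the sequence in which $i$ occurs $r_i$ times, and
$\operatorname{Sym}_s$ is the sum over all permutations of $s_1,\dots,s_r$. The
factorials are canceled over $\Z$ before passing to $\K$.

\section{Three identities for the weight function}\label{sec id}

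All identities in this section are identities of rational functions over $\K$.

\subsection{Brackets}

For two distinct variables of $Z$, put
\begin{gather*}
[s_j\vb s_l]=\frac{s_j-s_l+1}{s_j-s_l},\qquad [x_i\vb x_m]=1,\\
[s_j\vb x_i]=s_j-x_i,\qquad [x_i\vb s_j]=s_j-x_i+\La_i.
\end{gather*}
For disjoint subsets $D_1,\dots,D_q$ of $Z$, put
\[
[D_1\vb\cdots\vb D_q]=\prod_{i<j}\ \prod_{z\in D_i,\ z'\in D_j}[z\vb z'].
\]
Merging two neighboring blocks removes one factor:
\begin{equation}\label{merge}
[\,\cdots\vb D\vb E\vb\cdots]=[\,\cdots\vb D\cup E\vb\cdots]\;[D\vb E].
\end{equation}

A {\it division} of $Z$ is a decomposition $Z=D_1\sqcup\dots\sqcup D_n$ with
$x_i\in D_i$ for all $i$. Write $y^D=\prod_i y_i^{|D_i|-1}$. For an ordering
$(i_1,\dots,i_n)$ of $1,\dots,n$, define
\begin{equation}\label{W}
W_{i_1,\dots,i_n}=\sum_{\text{divisions }D}[D_{i_1}\vb\cdots\vb D_{i_n}]\;y^D.
\end{equation}

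Then $W=W_{1,\dots,n}$. Indeed, the product in \eqref{Wsym} is
$[D_1\vb\cdots\vb D_n]$, where $s_j\in D_{c_j}$, times the factors
$[s_j\vb s_l]$, $j<l$, internal to the blocks. Symmetrizing the internal factors
of the $i$-th block gives $r_i!$, since antisymmetrization kills all terms of
$\prod(s_j-s_l+1)$ of degree lower than that of $\prod(s_j-s_l)$.

\subsection{Rotation of blocks}

For $D\subset Z$, let $\bar D=Z\setminus D$ and $\tau_D=\prod_{z\in D}\tau_z$.
Define the operator
\begin{equation}\label{TD}
T_D=\ka^{|D\cap S|}\;[\bar D\vb D]\circ\tau_D\circ[D\vb\bar D]^{-1}.
\end{equation}
Comparison with \eqref{Phi} shows that $T_{\{s_l\}}=\Phi_l\tau_{s_l}$ and
$T_{\{x_m\}}=\Psi_m\tau_{x_m}$. So for one-element sets we recover the operators
$T_z$ of \eqref{T}.

\begin{lem}\label{rot}
The operators $T_z$, $z\in Z$, commute, and $T_D=\prod_{z\in D}T_z$. For any
decomposition $Z=D_1\sqcup\dots\sqcup D_q$,
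\begin{equation}\label{rotf}
T_{D_1}[D_1\vb D_2\vb\cdots\vb D_q]=\ka^{|D_1\cap S|}\,[D_2\vb\cdots\vb D_q\vb D_1].
\end{equation}
\end{lem}

\begin{proof}
Let $Z=D\sqcup E\sqcup F$. In the product $T_DT_E$ the factor $[D\vb E]$ cancels:
\[
T_DT_E=\ka^{|(D\cup E)\cap S|}\,[E\vb D]\,[F\vb D]\circ\tau_D\circ
\frac{[F\vb E]}{[D\vb F]}\circ\tau_E\circ\frac1{[E\vb D]\,[E\vb F]}.
\]
The function $[F\vb E]$ commutes with $\tau_D$, and $[D\vb F]$ commutes with
$\tau_E$. The function $[E\vb D]$ depends only on differences of variables of
$D\cup E$, so it commutes with $\tau_D\tau_E$ and cancels too. Thus
$T_DT_E=T_{D\cup E}$, which proves the first sentence. Formula \eqref{rotf}
follows from \eqref{TD}, since $[D_2\vb\cdots\vb D_q]$ contains no variable of
$D_1$.
\end{proof}

\subsection{Exchange of blocks}

Fix $i\ne j$. For variables $t,\al,\bt$, consider the operator
\[
B(t;\al,\bt)=(t-\bt+\theta_j)\,y_i+(t-\al-\theta_i)\,y_j .
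\]

\begin{lem}\label{two}
For every $q\ge0$,
\begin{equation}\label{twof}
B(s_1;\al,\bt)\cdots B(s_q;\al,\bt)\,1=
\sum_{P\sqcup Q=\{s_1,\dots,s_q\}}\!\!\![P\vb Q]\,
\prod_{t\in P}(t-\bt)\prod_{t\in Q}(t-\al)\;y_i^{|P|}y_j^{|Q|}.
\end{equation}
\end{lem}

\begin{proof}
We use induction on $q$. For $q=0$ both sides equal $1$. Let $q>0$.

Both sides are polynomials in $s_q$ of degree at most one. On the left this is
clear. On the right, each term grows at most linearly in $s_q$, and the simple
poles at $s_q=s_l$ cancel between the terms obtained from each other by swapping
$s_q$ and $s_l$. So it suffices to check that each side, denoted by
$U_q(\al,\bt)$, satisfies
\begin{equation}\label{rec}
\begin{aligned}
U_q(\al,\bt)\big|_{s_q=\bt}&=(\bt-\al)\,y_j\,U_{q-1}(\al,\bt-1),\\
U_q(\al,\bt)\big|_{s_q=\al}&=(\al-\bt)\,y_i\,U_{q-1}(\al+1,\bt).
\end{aligned}
\end{equation}
For the left side this follows from $B(t;\al,\bt)1=(t-\bt)y_i+(t-\al)y_j$ and the
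operator identities
\[
B(t;\al,\bt)\,y_j=y_j\,B(t;\al,\bt-1),\qquad
B(t;\al,\bt)\,y_i=y_i\,B(t;\al+1,\bt).
\]
On the right side, at $s_q=\bt$ only the terms with $s_q\in Q$ survive, and
$(t-\bt)[t\vb s_q]$ becomes $t-\bt+1$ for $t\in P$. At $s_q=\al$ only the terms
with $s_q\in P$ survive, and $(t-\al)[s_q\vb t]$ becomes $t-\al-1$ for $t\in Q$.
\end{proof}

\begin{cor}\label{exch}
If $i$ immediately precedes $j$ in an ordering, then
$R_{ij}\,W_{\dots,i,j,\dots}=W_{\dots,j,i,\dots}$.
\end{cor}

\begin{proof}
Let $B_{ij}(t)=B(t;x_i-\La_i,x_j)$, and let $B_{ji}(t)$ be the same expression
with $i$ and $j$ interchanged throughout. In \eqref{R}, put $u=x_i-x_j$ and add
$t-x_j$ times the first relation to the second. The result is
\begin{equation}\label{RB}
R_{ij}\,B_{ij}(t)=B_{ji}(t)\,R_{ij}.
\end{equation}
In \eqref{W}, fix all blocks other than $D_i$ and $D_j$. This fixes the set
$D_i\cup D_j=\{x_i,x_j,t_1,\dots,t_q\}$. By \eqref{merge} and Lemma \ref{two},
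the corresponding terms of $W_{\dots,i,j,\dots}$ add up to
\[
[\,\cdots\vb D_i\cup D_j\vb\cdots]\ \prod_{m\ne i,j}y_m^{|D_m|-1}\cdot
B_{ij}(t_1)\cdots B_{ij}(t_q)\,1 .
\]
For $W_{\dots,j,i,\dots}$ we get the same expression with $B_{ji}$ in place of
$B_{ij}$. It remains to use \eqref{RB} and $R_{ij}1=1$.
\end{proof}

\subsection{Action of $e$}

The next lemma is needed only for the assertion on singular vectors.

\begin{lem}\label{elem}
If $\ka=1$, then
\[
e\,W=\sum_{t\in S}(T_t-1)\sum_E\,[t\vb E_1\vb\cdots\vb E_n]\;y^E,
\]
where $E$ runs over the divisions of $Z\setminus t$.
\end{lem}

\begin{proof}
Let $A\subset S$ and $|A|=q$. The sum of the finite residues of the function
$(v-c)\prod_{t\in A}\bigl(1\pm\frac1{v-t}\bigr)$ of $v$ equals the coefficient of
$v^{-1}$ in its expansion at infinity. That is,
\[
\sum_{t\in A}(t-c)\prod_{t'\in A\setminus t}\frac{t-t'\pm1}{t-t'}
=\sum_{t\in A}(t-c)\pm\binom q2 .
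\]
Take the lower sign with $c=x_i-\La_i$, and subtract the identity with the upper
sign and $c=x_i$. For $D_i=A\cup\{x_i\}$ this gives
\[
\sum_{t\in A}\bigl([D_i\setminus t\vb t]-[t\vb D_i\setminus t]\bigr)=q(\La_i-q+1).
\]
The right side is the coefficient in $e\,y_i^q$. Substitute the left side for it
in $eW$, use \eqref{merge}, and let $E$ be the division obtained from $D$ by
deleting $t$. We obtain
\[
e\,W=\sum_{t\in S}\sum_E\sum_{i=1}^n
\bigl([E_1\vb\cdots\vb E_i\vb t\vb\cdots\vb E_n]
-[E_1\vb\cdots\vb t\vb E_i\vb\cdots\vb E_n]\bigr)\,y^E.
\]
The sum over $i$ telescopes to
$[E_1\vb\cdots\vb E_n\vb t]-[t\vb E_1\vb\cdots\vb E_n]$. Now apply \eqref{rotf}
with first block $\{t\}$.
\end{proof}

\section{Eigensections}\label{sec eig}

\subsection{Regular points}

Call $(s^0,x^0)$ {\it regular} if the rational functions $K_m$, $\Phi_l^{\pm1}$,
$\Psi_m^{\pm1}$ have no poles on its orbit $\Oc$. Every point that is regular in
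the sense of \cite[Section 6.2]{TV} has this property.

\begin{lem}\label{reg}
On the orbit of a regular point, the brackets and the operators $R_m^\pm$ have no
poles.
\end{lem}

\begin{proof}
The factor $s_l-s_j$ in the denominator of $\Phi_l$ does not cancel, since
$a\ne0$. So it does not vanish on $\Oc$, and the brackets have no poles there.

Each irreducible factor of the denominator of $R_m^+$ involves some $x_i$ with
$i>m$. These variables do not occur in $R_m^-$. Since
$R_m^+=\ka^{-\theta_m}R_m^-(x+a\eps_m)^{-1}K_m$, such a factor divides the
denominator of $K_m$. The same argument, with $i<m$, applies to
$R_m^-(x+a\eps_m)$. Finally, $\Oc$ is invariant under shifts.
\end{proof}

\subsection{Bethe ansatz equations}

The polynomial $h_p(u)=\prod_{i=0}^{p-1}(u+ia)=u^p-a^{p-1}u$ is additive and
vanishes at $a$. Hence \eqref{tilde} and \eqref{Phi} give, as rational functions,
\begin{equation}\label{hp}
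\begin{aligned}
\tilde\Phi_l&=\ka^p\prod_{i=1}^n
\frac{h_p(s_l)-h_p(x_i)+h_p(\La_i)}{h_p(s_l)-h_p(x_i)}\,
\prod_{j\ne l}\frac{h_p(s_l)-h_p(s_j)-h_p(1)}{h_p(s_l)-h_p(s_j)+h_p(1)},\\
\tilde\Psi_m&=\prod_{l=1}^r\frac{h_p(s_l)-h_p(x_m)}{h_p(s_l)-h_p(x_m)+h_p(\La_m)}.
\end{aligned}
\end{equation}
The {\it Bethe ansatz equations} are $\tilde\Phi_l(s,x)=1$, $l=1,\dots,r$.

\begin{thm}[{\cite[Theorem 6.2]{TV}}]\label{main}
Suppose that a regular point $(s^0,x^0)$ satisfies the Bethe ansatz equations.
Let $I:\Z^n\to V$ be the discrete integral \eqref{I} of the weight function. Then
for all $k\in\Z^n$ and $m=1,\dots,n$,
\[
I(k+\eps_m)=K_m(x^0+ak)\,I(k),\qquad
\tilde K_m(x^0+ak)\,I(k)=\tilde\Psi_m(s^0,x^0)\,I(k).
\]
If $\ka=1$, then also $e\,I(k)=0$.
\end{thm}

\begin{proof}
By Lemma \ref{reg}, all functions below restrict to $\Oc$. By Lemma \ref{rot},
$(\Phi_l,\Psi_m)$ is a flat connection of rank one, so Section \ref{sec av}
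applies.

Fix $m$. Let $W'$ and $W''$ be the functions \eqref{W} for the orderings obtained
from $(1,\dots,n)$ by moving $m$ to the first and to the last place,
respectively. By Corollary \ref{exch},
\[
W=R_m^-\,W',\qquad W''=R_m^+\,W.
\]
For every division $D$, the block $D_m$ consists of $x_m$ and some variables
$s_l$. Hence $NT_{x_m}=NT_{D_m}$ by \eqref{NT}. Applying \eqref{rotf} to each term
of $W'$, we get $NT_{x_m}W'=\ka^{\theta_m}NW''$. Therefore
\[
NT_{x_m}W=R_m^-(x+a\eps_m)\,NT_{x_m}W'
=R_m^-(x+a\eps_m)\,\ka^{\theta_m}R_m^+(x)\,NW=K_m\,NW.
\]
This is \eqref{goal}, and Lemma \ref{av} gives both equalities.

If $\ka=1$, then $e\,NW=N\,eW=0$ by Lemma \ref{elem} and \eqref{NT}. Hence
$e\,I(k)=0$.
\end{proof}

\begin{cor}[{\cite[Corollary 6.3]{TV}}]\label{maincor}
Under the assumptions of Theorem \ref{main}, the vector
\begin{align*}
J(s^0,x^0)=\sum_{j_1,\dots,j_r=0}^{p-1}&W(s^0_1+j_1a,\dots,s^0_r+j_ra,x^0)\\
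\times\prod_{l=1}^r\prod_{d=0}^{j_l-1}
&\Phi_l(s^0_1+j_1a,\dots,s^0_{l-1}+j_{l-1}a,\,s^0_l+da,\,s^0_{l+1},\dots,s^0_r,x^0)
\end{align*}
satisfies $\tilde K_m(x^0)J(s^0,x^0)=\tilde\Psi_m(s^0,x^0)J(s^0,x^0)$ for
$m=1,\dots,n$, with $\tilde\Psi_m$ given by \eqref{hp}. If it is nonzero, it is a
common eigenvector of the $p$-curvature operators, and it extends to a
multi-valued flat eigensection over $x^0+a\Z^n$.
\end{cor}

\begin{proof}
The summand is $(T_{s_1}^{j_1}\cdots T_{s_r}^{j_r}W)(s^0,x^0)$. Thus
$J(s^0,x^0)=I(0)$, and the extension is $I$.
\end{proof}

\appendix

\section{Existence of the $R$-matrix}\label{app}

\begin{lem}
There is a unique $\K(u)$-linear operator $R$ on $\K(u)[y_i,y_j]$ satisfying
\eqref{R} and $R\,1=1$. It preserves the degree and is invertible.
\end{lem}

\begin{proof}
Put $x_i=u$ and $x_j=0$. Then \eqref{R} is equivalent to \eqref{RB}. By Lemma
\ref{two}, the vector $U_q=B_{ij}(s_1)\cdots B_{ij}(s_q)1$ is symmetric in
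$s_1,\dots,s_q$ and has degree at most one in each of them. So
$U_q=\sum_{d=0}^q\sigma_d(s)\,b_{q,d}$, where the $\sigma_d$ are the elementary
symmetric polynomials and the $b_{q,d}\in\K(u)[y_i,y_j]$ are homogeneous of
degree $q$.

Apply \eqref{rec} repeatedly. The scalar factors that appear have the form
$\pm(u-\La_i+c)$ with $c\in\Z$, so they are nonzero. Hence every monomial of
degree $q$ in $y_i,y_j$ is a multiple of a value of $U_q$. The $q+1$ vectors
$b_{q,d}$ therefore form a basis in degree $q$. In the same way, $B_{ji}$ gives
vectors $U_q'$ and a basis $b'_{q,d}$.

The conditions on $R$ force $RU_q=U'_q$, that is, $Rb_{q,d}=b'_{q,d}$.
Conversely, define $R$ by this rule. Then $R\,1=1$ and
$RB_{ij}(t)U_q=B_{ji}(t)RU_q$, since both sides equal
$U'_{q+1}(t,s_1,\dots,s_q)$. This gives \eqref{RB}.
\end{proof}

\begin{thebibliography}{NPT}

\bibitem[BW]{BW} A.~Borodin, M.~Wheeler,
{\it Coloured stochastic vertex models and their spectral theory},
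arXiv:1808.01866.

\bibitem[EV]{EV} P.~Etingof, A.~Varchenko,
{\it $p$-curvature of periodic pencils of flat connections}, arXiv:2401.05652.

\bibitem[FO]{FO} B.~Feigin, A.~Odesskii,
{\it A family of elliptic algebras},
Internat. Math. Res. Notices (1997), no.~11, 531--539.

\bibitem[FT]{FT} L.~Faddeev, L.~Takhtajan,
{\it Spectrum and scattering of excitations in the one-dimensional isotropic
Heisenberg model}, J. Soviet Math. {\bf 24} (1984), 241--267.

\bibitem[KBI]{KBI} V.~Korepin, N.~Bogoliubov, A.~Izergin,
{\it Quantum inverse scattering method and correlation functions},
Cambridge University Press, 1993.

\bibitem[KS]{KS} P.~Koroteev, A.~Smirnov,
{\it On the quantum K-theory of quiver varieties at roots of unity},
arXiv:2412.19383.

\bibitem[M]{M} A.~Matsuo,
{\it Quantum algebra structure of certain Jackson integrals},
Comm. Math. Phys. {\bf 157} (1993), 479--498.

\bibitem[MV]{MV} E.~Mukhin, A.~Varchenko,
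{\it Solutions of the $sl_2$ qKZ equations modulo an integer}, arXiv:2208.09721.

\bibitem[NPT]{NPT} A.~Nakayashiki, S.~Pakuliak, V.~Tarasov,
{\it On solutions of the KZ and qKZ equations at level zero},
arXiv:q-alg/9712002.

\bibitem[R]{R} N.~Reshetikhin,
{\it Jackson-type integrals, Bethe vectors, and solutions to a difference analog
of the Knizhnik--Zamolodchikov system},
Lett. Math. Phys. {\bf 26} (1992), 153--165.

\bibitem[S]{S} F.~Smirnov,
{\it Form factors in completely integrable models of quantum field theory},
World Scientific, 1992.

\bibitem[TV]{TV} V.~Tarasov, A.~Varchenko,
{\it Eigenvectors of $p$-curvature operators for geometric difference equations},
arXiv:2609.21090.

\bibitem[TV1]{TV1} V.~Tarasov, A.~Varchenko,
{\it Jackson integral representations for solutions to the quantized
Knizhnik--Zamolodchikov equation},
St. Petersburg Math. J. {\bf 6} (1995), no.~2, 275--313; arXiv:hep-th/9311040.

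\bibitem[TV2]{TV2} V.~Tarasov, A.~Varchenko,
{\it Geometry of $q$-hypergeometric functions as a bridge between Yangians and
quantum affine algebras}, Invent. Math. {\bf 128} (1997), 501--588.

\bibitem[TV3]{TV3} V.~Tarasov, A.~Varchenko,
{\it Monodromy eigenvectors for difference equations with root-of-unity step},
arXiv:2609.17742.

\bibitem[V]{V} A.~Varchenko,
{\it Quantized Knizhnik--Zamolodchikov equations, quantum Yang--Baxter equation,
and difference equations for $q$-hypergeometric functions},
Comm. Math. Phys. {\bf 162} (1994), 499--528.

\end{thebibliography}

\end{document}
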